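\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\ignorespaces}{\hfill$\Diamond$\par\medskip}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\codeg}{codeg}

\title{A short proof of Vu's conjecture for claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $\Delta_e(G)$ be the largest number of common neighbors of two
adjacent vertices. Cook, Kang, Robinson and Zwaneveld proved that every claw-free graph
$G$ has chromatic number at most $\Delta_e(G)+3$. This bound is sharp, and it confirms
a conjecture of Vu (2002) for claw-free graphs. Their proof rests on the structure theory
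of Chudnovsky and Seymour. We give a short proof of the same bound by recoloring along
Kempe chains. It is self-contained: it uses no structure theorem, and it does not assume
Vizing's theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

For distinct vertices $u$ and $v$ of a graph $G$, the \emph{codegree} $\codeg(u,v)$ counts
the vertices adjacent to both. Write $\Delta_2(G)$ for the maximum of $\codeg(u,v)$ over
all pairs, and $\Delta_e(G)$ for its maximum over adjacent pairs, so that
$\Delta_e(G)\le\Delta_2(G)$. As usual, $\Delta(G)$ is the maximum degree and $\chi(G)$ is
the chromatic number. The following is the ordinary coloring version of a conjecture of
Vu~\cite{Vu02}; see~\cite{BDMW25,HJK22} for progress by probabilistic methods.

\begin{conj}\label{conj:Vu}
For all $\varepsilon_1,\varepsilon_2>0$, every graph $G$ of large enough maximum degree
with $\Delta_2(G)\ge\varepsilon_1\Delta(G)$ satisfies
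$\chi(G)\le(1+\varepsilon_2)\Delta_2(G)$.
\end{conj}

Line graphs are the model case. If $G$ is the line graph of a simple graph $H$, then
$\Delta_e(G)\ge\Delta(H)-2$, and so Vizing's theorem~\cite{Viz64} yields
$\chi(G)\le\Delta_e(G)+3$. Line graphs are \emph{claw-free}, meaning that no vertex has
three pairwise non-adjacent neighbors. Cook, Kang, Robinson and
Zwaneveld~\cite[Thms.~1.2 and~1.4]{CKRZ} showed that this property alone implies the bound.

\begin{thm}[\cite{CKRZ}]\label{thm:main}
Every claw-free graph $G$ satisfies $\chi(G)\le\Delta_e(G)+3$, and hence also
$\chi(G)\le\Delta_2(G)+3$.
\end{thm}

\noindent
The line graph of the Petersen graph shows that the constant $3$ cannot be lowered.

The proof in~\cite{CKRZ} starts from the structure theorem of Chudnovsky and
Seymour~\cite{ChSe08}, in the form given by King and Reed~\cite{KiRe15}, and from a second
structure theorem for quasi-line graphs. After removing homogeneous pairs of cliques, it
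treats in turn line graphs, circular interval graphs, antiprismatic graphs, three-cliqued
graphs, five kinds of $2$-join and the icosahedron. We know of no other earlier proof.
The purpose of this note is to prove Theorem~\ref{thm:main} from first principles, by one
argument that applies to all claw-free graphs and works with $\Delta_e$ from the start.

Several ingredients have precedents. Moving an uncolored vertex around while watching
two-colored paths is the vertex analogue of Vizing's fan argument~\cite{Viz64}.
Edge-coloring ideas were carried over to claw-free graphs by Kierstead and
Schmerl~\cite{Kie84,KiSc86}, whose work gives $\chi\le\omega+1$, with $\omega$ the clique
number, when an induced $K_5-e$ is forbidden as well. We take the word ``lonely'' from
Rabern~\cite{Rab07}, who studied the same kind of swap and its property of preserving the
sizes of the color classes. Finally, our comparison of two codegrees in
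Lemma~\ref{lem:clone} extends a count on a $4$-cycle of the complement, used
in~\cite[Lem.~5.1]{CKRZ} for graphs of independence number two. The main new step is
Lemma~\ref{lem:clone}, which, together with the extremal choice of coloring behind it,
takes the place of the structure theory.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation and describes the strategy.
Section~\ref{sec:recolor} contains three short recoloring lemmas. In
Section~\ref{sec:clones} we exclude one local configuration from a minimal counterexample,
and in Section~\ref{sec:cf} we show that this configuration must occur.
Section~\ref{sec:conclusion} contains two closing comments.

\section{Notation and preliminaries}\label{sec:prelim}

Graphs are finite and simple, and colorings are proper. We write $u\sim v$ if $u$ and $v$
are adjacent, and $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. Given a
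coloring, a \emph{$\beta$-neighbor} is a neighbor of color $\beta$, and a
\emph{$\beta\gamma$-chain} is a component of the subgraph induced by the vertices of
colors $\beta$ and $\gamma$.

In a claw-free graph, if $a$ and $b$ are distinct non-adjacent neighbors of $v$, then
\[
N(v)\subseteq N[a]\cup N[b].
\]
We call this the \emph{claw rule at $v$} (for $a$ and $b$). Equivalently,
$N(v)\setminus N[a]$ is a clique for every $a\in N(v)$.

Suppose that Theorem~\ref{thm:main} fails for some graph, and let $k\ge3$ be the bound
$\Delta_e+3$ for that graph. Let $G$ be a minimal induced subgraph of it that is not
$k$-colorable. We fix $G$ and $k$ until the end of Section~\ref{sec:cf}. Thus $G$ is
claw-free, $G-u$ is $k$-colorable for every vertex $u$, and
\begin{equation}\label{eq:codeg}
\codeg(u,v)\le k-3\qquad\text{for every edge $uv$ of $G$.}
\end{equation}

\paragraph{Proof strategy.}
Color all of $G$ except one vertex. This vertex lies on induced odd cycles that otherwise
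use only two colors, and it can be moved along them. We keep moving it until it comes back
to an earlier position. At that moment we find a \emph{clone} of one of these cycles, that
is, a vertex outside the cycle whose neighbors on it are exactly three consecutive
vertices. In the line graph of a multigraph, a clone would be a parallel edge, so for line
graphs of simple graphs the proof would already be over. In general, we rule out the clone
by applying~\eqref{eq:codeg} to two different edges.

\section{Recoloring}\label{sec:recolor}

\subsection{Lonely vertices}

A \emph{near-coloring} is a coloring $\phi$ of $G-u$ with colors $1,\dots,k$, for some
vertex $u$, which we call the \emph{blank}. Every color appears on $N(u)$, since $G$ is
not $k$-colorable. A neighbor $v$ of the blank $u$ is \emph{lonely} if no other neighbor
of $u$ has color $\phi(v)$. In this case we may \emph{shift to $v$}: give $u$ the color
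$\phi(v)$ and make $v$ the blank. The result is again a near-coloring.

For $x\in N(u)$, let $L_\phi(x)$ be the set of lonely vertices outside $N[x]$. A color is
\emph{doubled} on an edge $ab$ if two common neighbors of $a$ and $b$ have that color. Let
$d_\phi(ab)$ be the number of colors doubled on $ab$. The next lemma is our only use
of~\eqref{eq:codeg}.

\begin{lem}\label{lem:count}
If $\phi$ is a near-coloring with blank $u$ and $x\in N(u)$, then $L_\phi(x)$ is a clique
and $|L_\phi(x)|\ge d_\phi(ux)+2$.
\end{lem}

\begin{proof}
The set $N(u)\cap N[x]$ has at most $k-2$ vertices, so at most $k-2-d_\phi(ux)$ colors
appear on it. Each of the other colors appears on $N(u)\setminus N[x]$. This set is a
clique, so the color appears exactly once on $N(u)$, on a vertex of $L_\phi(x)$.
\end{proof}

\subsection{Kempe holes}

\begin{lem}\label{lem:hole}
Let $\phi$ be a near-coloring with blank $u$, and let $v$ and $w$ be distinct non-adjacent
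lonely vertices, of colors $\beta$ and $\gamma$. Then the $\beta\gamma$-chain containing
$v$ is a path from $v$ to $w$. Together with $u$ it forms an induced cycle $C$ of odd
length at least $5$, and no vertex of $C$ has a neighbor of color $\beta$ or $\gamma$
outside $C$.
\end{lem}

\begin{proof}
The chain contains $w$, as otherwise exchanging its two colors would remove $\beta$ from
$N(u)$. By claw-freeness, it has maximum degree at most $2$. No $\gamma$-neighbor of $v$
is adjacent to $u$, so by claw-freeness $v$ has degree $1$ in the chain, and likewise so
does $w$. Hence the chain is a path from $v$ to $w$. Its ends are non-adjacent and differ
in color, so it has an even number of vertices, at least $4$. The rest follows because $v$
and $w$ are the only neighbors of $u$ of color $\beta$ or $\gamma$.
\end{proof}

We call $C$ the \emph{Kempe hole} of $v$ and $w$. To \emph{rotate} $C$ is to make any
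vertex $c$ of $C$ the blank, and to color the path $C-c$ alternately with $\beta$ and
$\gamma$, in either of the two ways. By Lemma~\ref{lem:hole}, this gives a near-coloring
in which the two neighbors of $c$ on $C$ are lonely and $C$ is their Kempe hole. The shift
to $v$ is one such rotation.

\subsection{Optimal near-colorings}

Call a near-coloring $\phi$ \emph{optimal} if
$(|\phi^{-1}(1)|,\dots,|\phi^{-1}(k)|)$ is lexicographically largest among all
near-colorings, with any blank. Shifts and rotations do not change this vector, so they
preserve optimality. A color is \emph{active} if it is the color of a lonely vertex in
some optimal near-coloring. Active colors exist by Lemma~\ref{lem:count}. From now on,
\[
\text{$\alpha$ denotes the smallest active color.}
\]

\begin{lem}\label{lem:exchange}
Let $\phi$ be an optimal near-coloring with blank $u$, and let $x$ be a vertex with an
active color. If the same vertex $w$ is the only $\alpha$-neighbor of $u$ and the only
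$\alpha$-neighbor of $x$, then $u\sim x$.
\end{lem}

\begin{proof}
Otherwise, give $u$ and $x$ the color $\alpha$ and make $w$ the blank. The class of
$\alpha$ grows, and the only class that shrinks is that of $\phi(x)$. This color is
active, and it differs from $\alpha$ because $x\sim w$. So $\phi(x)>\alpha$, contrary to
optimality.
\end{proof}

\section{Clones}\label{sec:clones}

\begin{lem}\label{lem:clone}
Let $\phi$ be an optimal near-coloring, and let $C$ be a Kempe hole of $\phi$ with colors
$\alpha$ and $\beta$. Then no clone of $C$ has an active color.
\end{lem}

\begin{proof}
Suppose that $x$ is a clone with an active color. Write $C=c_0c_1\cdots c_{\ell-1}$, with
indices modulo $\ell$, so that the neighbors of $x$ on $C$ are $c_{-1},c_0,c_1$. After a
rotation, we may assume that $c_0$ is the blank of $\phi$. By the claw rule at $x$ for
$c_1$ and $c_{-1}$, the vertex $x$, like the vertices of $C$, has no neighbor of color
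$\alpha$ or $\beta$ outside $C$.

Let $Z=L_\phi(x)$. This is a non-empty clique disjoint from $C$, and it is the same for
both ways of coloring $C-c_0$. The setting is therefore symmetric under the
\emph{reflection} $c_i\mapsto c_{-i}$. We will play the edge $c_0x$ against the edge
$c_2c_3$: the lonely vertices that Lemma~\ref{lem:count} provides for either edge will
give doubled colors on the other.

\begin{claim}\label{cl:reach}
Let $y$ be a vertex of $Z$, or a vertex of $N(x)\setminus N[c_0]$ with an active color.
If $y\sim c_1$, then $y\sim c_2$ and $y\sim c_3$.
\end{claim}

\begin{proofclaim}
The vertex $y$ lies outside $C$ and is adjacent to exactly one of $c_0$ and $x$, neither
of which is adjacent to $c_2$. The claw rule at $c_1$ gives $y\sim c_2$, and then the claw
rule at $y$ gives $N(y)\subseteq N[c_2]\cup N[c_0]\cup N[x]$. Color $C-c_0$ so that $c_1$
has color $\alpha$. Then $c_1$ and $c_3$ are the only vertices of color $\alpha$ in this
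union.

Suppose that $y\not\sim c_3$. Then $c_1$ is the only $\alpha$-neighbor of each of $c_0$,
$x$ and $y$. If $y\notin Z$, then the non-adjacent pair $c_0,y$ contradicts
Lemma~\ref{lem:exchange}. If $y\in Z$, shift to $y$. This changes neither the class of
$\alpha$ nor the color of $x$, so the non-adjacent pair $y,x$ contradicts
Lemma~\ref{lem:exchange}.
\end{proofclaim}

By the claw rule at $c_0$, every vertex of $Z$ is adjacent to $c_1$ or $c_{-1}$.
Reflecting if necessary, we fix $z_0\in Z$ with $z_0\sim c_1$. By Claim~\ref{cl:reach},
also $z_0\sim c_3$.

\begin{claim}\label{cl:side}
If $\ell\ge7$, then every $z\in Z$ is adjacent to $c_1$.
\end{claim}

\begin{proofclaim}
Suppose that $z\not\sim c_1$. Then $z\sim c_{-1}$, so $z\sim c_{-2}$ by the reflection of
Claim~\ref{cl:reach}. Since $z\sim z_0$, the claw rule at $z_0$ for $c_1$ and $c_3$ gives
$z\sim c_3$. Now $c_{-2},c_0,c_3$ are three pairwise non-adjacent neighbors of $z$, a
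contradiction.
\end{proofclaim}

\begin{claim}\label{cl:forward}
The color of every $z\in Z$ is doubled on $c_2c_3$.
\end{claim}

\begin{proofclaim}
We may assume that $z\sim c_1$: for $\ell\ge7$ this is Claim~\ref{cl:side}, and for
$\ell=5$ the reflection maps the edge $c_2c_3$ to itself. So $z$ is adjacent to $c_2$ and
$c_3$ by Claim~\ref{cl:reach}.

It suffices to find a vertex $z'\ne z$ of the same color that is adjacent to $c_1$ or
$c_2$. Indeed, $z'\notin N[c_0]$ because $z$ is lonely. If $z'\sim c_1$, then $z'\sim x$
by the claw rule at $c_1$ for $z$ and $x$, and so $z'$ is adjacent to $c_2$ and $c_3$ by
Claim~\ref{cl:reach}. If $z'\not\sim c_1$ and $z'\sim c_2$, then $z'\sim c_3$ by the claw
rule at $c_2$.

First suppose that $z\not\sim c_{-1}$. The neighbor $c_2$ of $z$ has the same color as
$c_{-1}$. Hence the Kempe hole of $z$ and $c_{-1}$ begins $c_0,z,c_2,z'$, with $z'$ as
required.

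Now suppose that $z\sim c_{-1}$, so that $z\sim c_{-2}$. The claw rule at $z$ for $c_0$
and $c_2$ gives $c_{-2}\in N[c_2]$. Thus $\ell=5$, and $z$ is adjacent to all of $C$. By
Lemma~\ref{lem:count} there is a vertex $t\in L_\phi(z)$, and its color is neither
$\alpha$ nor $\beta$. Let the Kempe hole of $z$ and $t$ begin $c_0,z,y,z'$; then
$y,z'\notin C$. The non-neighbors of $y$ on $C$ lie in the clique $N(z)\setminus N[y]$.
So $y$ has at least three neighbors on $C$, two of which are non-adjacent. By the claw
rule at $y$, one of these two is adjacent to $z'$. It is not $c_0$, so up to reflection it
is $c_1$ or $c_2$.
\end{proofclaim}

Rotate $C$ to obtain the optimal near-coloring $\psi$ in which $c_2$ is the blank and
$c_3$ has color $\alpha$. As $\ell$ is odd, $\psi(c_0)=\alpha$, and $c_0$ is the only
$\alpha$-neighbor of $x$. Outside $C$, the near-colorings $\phi$ and $\psi$ agree. Let
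$Y=L_\psi(c_3)\setminus\{c_1\}$. The colors on $Y$ are active and differ from $\alpha$ and
$\beta$.

\begin{claim}\label{cl:backward}
The color of every $y\in Y$ is doubled on $c_0x$.
\end{claim}

\begin{proofclaim}
Since $y\sim c_2$ and $y\not\sim c_3$, we have $y\notin\{x,z_0\}$, and $y\sim c_1$ by the
claw rule at $c_2$. We first show that $y\sim c_0$. If not, then $y\not\sim x$ by
Claim~\ref{cl:reach}, so $y\sim z_0$ by the claw rule at $c_1$ for $x$ and $z_0$. But then
$y,c_0,c_3$ are three pairwise non-adjacent neighbors of $z_0$.

It follows that the Kempe hole $D$ of $y$ and $c_3$ in $\psi$ begins $c_2,y,c_0,y'$, where
$y'$ has the same color as $y$. Every vertex of this color on $D$ lies between two
non-adjacent vertices of $\psi^{-1}(\alpha)\cup\{c_2\}$, and $c_0$ is the only neighbor of
$x$ in that set. Hence $x\notin D$ and, by the claw rule, $x$ has no neighbor on $D$
outside $\{y,c_0,y'\}$.

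Rotate $D$ so that $y$ is the blank and $c_0$ has color $\alpha$. Then $c_0$ is the only
$\alpha$-neighbor of both $y$ and $x$, so $x\sim y$ by Lemma~\ref{lem:exchange}. The same
argument with $y'$ as the blank gives $x\sim y'$. Thus $y$ and $y'$ are common neighbors
of $c_0$ and $x$.
\end{proofclaim}

The vertices of $Z$ have distinct colors, as do those of $Y$, and none of these colors is
$\alpha$ or $\beta$. So Lemma~\ref{lem:count} and Claims~\ref{cl:forward}
and~\ref{cl:backward} give
\[
|Y|\ge d_\psi(c_2c_3)+1\ge|Z|+1
\qquad\text{and}\qquad
|Z|\ge d_\phi(c_0x)+2\ge|Y|+2,
\]
a contradiction.
\end{proof}

\section{Claw-free graphs}\label{sec:cf}

It remains to produce a clone with an active color.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct optimal near-colorings $\phi_0,\phi_1,\dots$, where $\phi_i$ has blank $v_i$
and a lonely vertex $w_i$ of color $\alpha$. A suitable $\phi_0$ exists because $\alpha$
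is active. Given $\phi_i$, the set $L_{\phi_i}(w_i)$ has at least two vertices by
Lemma~\ref{lem:count}. Choose $v_{i+1}$ in this set, with $v_{i+1}\ne v_{i-1}$ if
$i\ge1$. Let $C_i$ be the Kempe hole of $v_{i+1}$ and $w_i$, and obtain $\phi_{i+1}$ by
shifting to $v_{i+1}$. This is a rotation of $C_i$, so $\phi_{i+1}$ again has a lonely
vertex of color $\alpha$.

Eventually a blank repeats. After discarding an initial part of the sequence, we may
assume that $v_0,\dots,v_{m-1}$ are distinct and $v_m=v_0$. Our choices ensure that
$m\ge3$. Let $\beta=\phi_1(v_0)$ and $P=C_0-v_1$. In $\phi_1$, the path $P$ is an
$\alpha\beta$-chain, and its end of color $\beta$ is $v_0$.

We show that this remains true in $\phi_2,\dots,\phi_{m-1}$. Assume that it holds in
$\phi_i$, where $1\le i\le m-2$. If $\phi_i(v_{i+1})\ne\beta$, then the shift to $v_{i+1}$
does not change the classes of $\alpha$ and $\beta$. If $\phi_i(v_{i+1})=\beta$, then
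$C_i-v_i$ is an $\alpha\beta$-chain whose end of color $\beta$ is $v_{i+1}\ne v_0$, so it
is a chain other than $P$. By Lemma~\ref{lem:hole}, $P$ is then disjoint from $C_i$ and
has no neighbor on $C_i$. In both cases the shift leaves $P$ intact as a chain.

In $\phi_{m-1}$, the vertex $v_m=v_0$ therefore has color $\beta$ and its
$\alpha\beta$-chain is $P$. That is,
\[
C_{m-1}-v_{m-1}=P=C_0-v_1 .
\]
So the distinct vertices $v_1$ and $v_{m-1}$ are both adjacent to the two ends of $P$, and
to no other vertex of $P$. The neighbor of $v_0$ on $P$ is adjacent to neither of them, so
$v_1\sim v_{m-1}$ by the claw rule at $v_0$. Thus $v_1$ is a clone of $C_{m-1}$. Its color
in $\phi_{m-1}$ is the color $\phi_1(v_2)$ that it received in the shift to $v_2$, and
this color is active because $v_2$ is lonely in $\phi_1$. This contradicts
Lemma~\ref{lem:clone}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

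The proof isolates the role of the constant $3$. With $k=\Delta_e+2$ colors,
Lemma~\ref{lem:count} holds with $+1$ in place of $+2$. Lemma~\ref{lem:clone} survives,
since its last two inequalities become $|Y|\ge|Z|$ and $|Z|\ge|Y|+1$. The extra color is
needed only in Section~\ref{sec:cf}, to keep the blank from stepping straight back. This
may be of use for the problem, raised in~\cite{CKRZ}, of describing the minimal claw-free
graphs with $\chi=\Delta_2+3$.

It is also conjectured in~\cite{CKRZ} that the bound $\Delta_2+3$ holds for the list
chromatic number of claw-free graphs. Our argument does not address this, because shifts
and rotations need not respect lists.

\end{document}
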